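\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\tp}{top}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\sP}{\#\mathsf{P}}

\title[Support Equality and Schur-Positivity Are coNP-Hard]{Support Equality and Schur-Positivity Among Skew Schur Functions Are coNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Gaetz, Hardt, and Sridhar studied when rearranging the rows of a ribbon preserves its Schur support, as a step towards deciding when any two skew shapes have the same support. We prove that the general problem is $\coNP$-complete. This holds even for connected shapes that are given box by box and differ only by an exchange of two adjacent rows in a ribbon tail. The same construction shows that counting the partitions in a support is $\sP$-complete. We also prove that it is $\coNP$-hard to decide whether a difference $s_\theta s_\eta-s_\lambda s_\kappa$ is Schur-positive. Unless $\NP=\coNP$, therefore, neither support equality nor this Schur-positivity has a necessary and sufficient condition that can be verified in polynomial time.
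\end{abstract}

\maketitle

\section{Introduction}

A large literature is devoted to comparing the Schur expansions of two skew Schur functions $s_A$ and $s_B$. One part of it asks when $s_A=s_B$ \cite{BTvW,McvW09,RSvW}. Another asks when $s_A-s_B$ is Schur-positive, especially when each term is a product of two Schur functions; see \cite{FFLP,LPP,Okounkov} and Speyer's recent proof of the Lam--Postnikov--Pylyavskyy conjecture \cite{Speyer}. A third compares the \emph{Schur supports} $[A]$ and $[B]$, the sets of partitions that occur in the two expansions.

In \cite{McNamara}, McNamara gives necessary conditions for Schur-positivity and for containment of supports, in terms of the rectangles inside $A$ and $B$. In \cite{McvW12}, McNamara and van Willigenburg find the connected shapes with maximal support. In \cite{GHS}, Gaetz, Hardt, and Sridhar give a sufficient condition and a necessary condition for the support of a ribbon to be unchanged by exchanges of adjacent rows, and Azenhas and Mamede \cite{AM} develop the latter further. The central question of \cite{GHS}, its Problem 1, is to determine when $[A]=[B]$ for arbitrary skew shapes.

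In this paper, we show that deciding whether $[A]=[B]$ is $\coNP$-complete, already for connected shapes related by one exchange of adjacent rows, and that computing the size of $[A]$ is $\sP$-complete (Corollary \ref{cor:equality}). We also show that containment of supports is $\coNP$-complete and that Schur-positivity of the difference is $\coNP$-hard, both for products of two Schur functions and for connected skew shapes (Corollary \ref{cor:positivity}). The size of the input is always the number of boxes, so the hardness does not come from writing large parts in binary.

These results rule out the two natural kinds of answer to the central question. Unless $\mathsf P=\NP$, no invariants computable in polynomial time can complete McNamara's rectangle counts to a criterion. Unless $\NP=\coNP$, no family of efficiently checkable support-preserving moves can join every two shapes of equal support in polynomially many steps.

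Earlier complexity results in this area concern a single coefficient. Computing a Littlewood-Richardson coefficient from binary input is $\sP$-hard \cite{Narayanan}, and deciding whether a Kronecker coefficient is nonzero is $\NP$-hard \cite{IMW}. However, whether a Littlewood-Richardson coefficient is nonzero can be decided in polynomial time (Theorem \ref{thm:inP}). The difficulty in comparing supports thus lies in locating a partition that distinguishes them. We know of no earlier hardness result for the comparison problems treated here.

Section \ref{sec:prelim} collects the background that we need. Section \ref{sec:encoding} encodes the exact cover problem in a Young diagram. Sections \ref{sec:equality} and \ref{sec:positivity} apply this encoding to support equality and to Schur-positivity, respectively. We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

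We first fix notation and recall some facts about supports. We then prove a lemma that moves one box of a partition without leaving a support, define the shapes we will compare, and state the results we use from complexity theory. Standard facts about symmetric functions can be found in \cite[Ch.~7]{Stanley}.

\subsection{Schur Functions}

Diagrams are drawn in English notation, and $(i,c)$ is the box in row $i$ and column $c$. Skew shapes need not be connected. If a skew shape contains the top-left and bottom-right boxes of a rectangle, then it contains the whole rectangle. We write $\lambda'$ for the conjugate of $\lambda$, $\ell(\lambda)$ for its number of parts, and $\preceq$ for dominance order on partitions of the same size. Partitions are added as vectors, and $e_i$ is the $i$th unit vector.

\begin{defn}
The \emph{support} $[f]$ of a symmetric function $f$ is the set of partitions $\nu$ with $\langle f,s_\nu\rangle\neq0$. For a skew shape $D$ we put $[D]=[s_D]$. We write $f\le g$ if $g-f$ is \emph{Schur-positive}, that is, if all of its Schur coefficients are nonnegative.
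\end{defn}

We will often use the identity $\langle s_\lambda f,s_\nu\rangle=\langle f,s_{\nu/\lambda}\rangle$ without comment.

The \emph{height} of a column in a skew shape $D$ is the number of boxes of $D$ in that column. Let $\tp(D)$ be the partition whose $i$th part is the number of columns of height at least $i$. If the heights are $y_1,y_2,\ldots$, put
\[
\varphi_j(D)=\sum_c\max(y_c-j,0)=\sum_{i>j}\tp(D)_i .
\]
For a partition $\mu$ of $|D|$, we then have $\mu\preceq\tp(D)$ if and only if $\varphi_j(D)\le\varphi_j(\mu)$ for all $j\ge0$. Finally, let $R_k(D)$ be the number of rectangles in $D$ with $k$ rows and two columns.

\begin{prop}[{\cite[Prop.~3.1 and Cor.~3.10]{McNamara}}]\label{prop:McN}
Let $D$ be a skew shape.
\begin{enumerate}
\item[(a)] The partition $\tp(D)$ lies in $[D]$ and dominates every member of $[D]$.
\item[(b)] If $\sigma\in[D]$, then $R_k(D)\le R_k(\sigma)$ for all $k$.
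\end{enumerate}
\end{prop}

The support of the complete homogeneous function $h_\mu$ consists of the partitions dominating $\mu$. So for $\xi\supseteq\lambda$, part (a) gives
\begin{equation}\label{eq:GR}
\xi\in[s_\lambda h_\mu]\quad\Longleftrightarrow\quad\mu\preceq\tp(\xi/\lambda).
\end{equation}

Let $D^-$ be obtained from $D$ by deleting the leftmost box of each nonempty row. This is the transpose of the trimming operation of \cite{McNamara}. Taking right-hand columns is a bijection from the $k\times2$ rectangles of $D$ to the $k\times1$ rectangles of $D^-$.

\begin{lem}\label{lem:trim}
If $D$ has exactly $n$ nonempty rows, then the members of $[D]$ with $n$ parts are the partitions $(1^n)+\rho$ with $\rho\in[D^-]$.
\end{lem}

\begin{proof}
Members of $[D]$ have at most $n$ parts. Apply the adjoint of multiplication by $s_{(1^n)}$. By Pieri's rule it sends $s_D$ to $s_{D^-}$. It sends $s_\sigma$ to $s_{\sigma-(1^n)}$ if $\ell(\sigma)=n$, and to $0$ if $\ell(\sigma)<n$.
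\end{proof}

\subsection{Littlewood-Richardson Tableaux}

We read a tableau row by row from the top, each row from right to left. A word is \emph{Yamanouchi} if, for every $j$, no prefix has more letters $j+1$ than letters $j$. An \emph{LR-tableau} is a semistandard tableau with a Yamanouchi reading word. By the Littlewood-Richardson rule, $\langle s_D,s_\sigma\rangle$ counts the LR-tableaux of shape $D$ and content $\sigma$.

Moves of single boxes within a support were studied by Azenhas \cite{Azenhas}. We prove the version that we need.

\begin{lem}\label{lem:box}
Let $\sigma\in[D]$.
\begin{enumerate}
\item[(a)] If $D$ has more than $\sigma_1$ nonempty columns, then $[D]$ contains a partition obtained from $\sigma$ by moving one box from a lower row to the first row.
\item[(b)] If $D$ has more than $\ell(\sigma)$ nonempty rows, then $[D]$ contains a partition obtained from $\sigma$ by moving one box from another column to the first column.
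\end{enumerate}
\end{lem}

\begin{proof}
Part (b) is the transpose of (a). For (a), fix an LR-tableau $T$ of shape $D$ and content $\sigma$. Let $T^*$ be a semistandard tableau of shape $D$, let $z$ be a box, and let $j\ge2$. Call $(T^*,z,j)$ \emph{good} if $T^*$ agrees with $T$ after $z$, and the prefix of $T^*$ ending at $z$ is Yamanouchi and has the content of the corresponding prefix of $T$ plus $e_1-e_j$.

A good triple exists. Let $z$ be the top box of the leftmost nonempty column containing no $1$, and change its entry $j$ to $1$. The left neighbor of $z$, if there is one, is the top box of its own column and so contains a $1$. Hence the result is semistandard.

Suppose that $(T^*,z,j)$ is good but $T^*$ is not Yamanouchi, and let $z^*$ be the first box at which the condition fails. Then $z^*$ comes after $z$. Comparing with $T$, we see that $z^*$ contains $j+1$ and that in every prefix the letters $j+1$ outnumber the letters $j$ by at most one. In particular, the left neighbor of $z^*$ does not contain $j+1$. Also, the box above $z^*$ does not contain $j$. If it did, then every $j+1$ weakly to the right of $z^*$ in its row would have a $j$ above it, and the condition would already fail just before the letters $j$ of the upper row were read.

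Changing the entry of $z^*$ to $j$ therefore preserves semistandardness. The prefix ending at $z^*$ now has the content of the prefix of $T$ plus $e_1-e_{j+1}$. It has no more letters $j$ than $j-1$, so it is Yamanouchi. We thus have a good triple with a later box. Repeating this, we reach an LR-tableau whose content is $\sigma+e_1-e_j$ for some $j\ge 2$.
\end{proof}

\subsection{Ribbons and Tails}

For a composition $\alpha$, the \emph{ribbon} $\alpha$ has rows of lengths $\alpha_1,\alpha_2,\ldots$ from top to bottom, with consecutive rows sharing exactly one column. Unlike in \cite{GHS}, rows of length one are allowed. We write $r_\alpha$ for its skew Schur function, which is unchanged if the ribbon is rotated by $180^\circ$.

\begin{defn}
Let $\lambda$ be a nonempty partition. The connected skew shape $\lambda*\alpha$ is formed by stacking rows of lengths $\alpha_1,\alpha_2,\ldots$ on top of $\lambda$, with the leftmost box of each new row directly above the rightmost box of the row beneath it. We call the new rows the \emph{tail}.
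\end{defn}

For example, $(3,2)*(2,3,1)=(6,6,4,3,2)/(5,3,2)$. The tail is a rotated ribbon, and $s_{(n)*\alpha}=r_{(n,\alpha)}$. Comparing the entries in the two boxes where a pair of shapes is to be joined gives the familiar identities (see \cite{RSvW})
\begin{align}
r_{(\alpha_1,\ldots,\alpha_k)}\,r_\beta&=r_{(\alpha_1,\ldots,\alpha_k,\beta_1,\beta_2,\ldots)}+r_{(\alpha_1,\ldots,\alpha_k+\beta_1,\beta_2,\ldots)},\label{eq:rr}\\
s_\lambda\,r_\alpha&=s_{\lambda*\alpha}+s_{(\lambda+\alpha_1e_1)*(\alpha_2,\alpha_3,\ldots)}.\label{eq:sr}
\end{align}

\subsection{Exact Covers}

Let $U$ be a set of size $3q$, with $q\geq 1$, and let $S_1,\ldots,S_p$ be three-element subsets of $U$. An \emph{exact cover} is a set $C\subseteq\{1,\ldots,p\}$ such that the sets $S_a$ with $a\in C$ partition $U$. Deciding whether an exact cover exists is $\NP$-complete \cite{GJ}.

Counting exact covers is $\sP$-hard. Indeed, take a bipartite graph with $q$ vertices on each side, add a copy $\hat y$ of each vertex $y$ on one side, and replace each edge $\{x,y\}$ by $\{x,y,\hat y\}$. The exact covers correspond to the perfect matchings, and counting these is $\sP$-hard under Turing reductions \cite{Valiant}.

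For upper bounds we use the following consequence of the saturation theorem of Knutson and Tao \cite{KT}.

\begin{thm}[\cite{DM,MNS}]\label{thm:inP}
Given a skew shape $D$ and a partition $\nu$, one can decide in polynomial time whether $\nu\in[D]$.
\end{thm}

\section{Encoding Exact Covers}\label{sec:encoding}

In this section, we build partitions $\lambda$ and $\kappa$ from an instance of the exact cover problem. Each set $S_a$ will give a long horizontal stretch of the boundary of $\lambda$, with a staircase to its left that records the elements of $S_a$. Adding a tall rectangle under the stretch forces us to fill in the staircase as well. The partition $\kappa$ acts as a budget, which suffices for $q$ staircases exactly when their sets are disjoint.

Label the ground set as $U=\{3,4,\ldots,3q+2\}$, and put
\[
m=24q^2,\qquad d=24q,\qquad w=3qd,\qquad t=q(w-1).
\]
For $X\subseteq U$ with indicator function $\chi_X$, define
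\[
g_X(i)=|X|+\chi_X(i-1)-2\chi_X(i)+\chi_X(i+1)\qquad(2\le i\le m-1).
\]
This is additive over disjoint unions. We have $1\le g_{S_a}(i)\le5$ and $3q-1\le g_U(i)\le 3q+1$, with $g_U(2)=3q+1$. Since $\chi_X(1)=\chi_X(2)=0$, summing the second differences gives
\begin{equation}\label{eq:decode}
\sum_{i=2}^{k-1}(k-i)\,g_X(i)=|X|\binom{k-1}{2}+\chi_X(k)\qquad(k\in U).
\end{equation}

\begin{example}
For $X=\{3,4,6\}$, the values $g_X(2),g_X(3),\ldots$ are $4,2,2,5,1,4,3,3,\ldots$. At $k=5$ the sum in \eqref{eq:decode} is $18=3\binom42$, and at $k=6$ it is $31=3\binom52+1$. The sums thus detect that $5\notin X$ and $6\in X$.
\end{example}

Let $\kappa$ be the partition with $qw$ columns of length $m$ and $g_U(i)$ columns of length $m-i$ for each $2\le i\le m-1$. Its size $K$ satisfies
\begin{equation}\label{eq:K}
t<K<qwm+3qm^2=dm^2/4.
\end{equation}
Put
\[
L=(m+3)K,\qquad M=mL+t-K,\qquad n_a=M+am\quad(1\le a\le p).
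\]
The particular values of $L$ and $M$ will matter only in Section \ref{sec:positivity}. Let $\lambda$ be the partition with the following columns:
\begin{itemize}
\item $K$ columns of length $1$;
\item $d$ columns of length $n$ for each $2\le n<M+m$;
\item for each $1\le a\le p$, exactly $w$ columns of length $n_a$, and $g_{S_a}(i)$ columns of length $n_a+i$ for each $2\le i\le m-1$.
\end{itemize}
Both diagrams can be written down box by box in time polynomial in $p$ and $q$.

The \emph{level} of column $c$ is $\lambda'_c$, so columns to the right of $\lambda$ have level $0$. Each level $n_a$ has $w$ columns, and every other level greater than $M$ has at most $d$ columns.

For $C\subseteq\{1,\ldots,p\}$, let $\nu^C$ be the partition obtained from $\lambda$ as follows: for each $a\in C$, extend all columns of levels $n_a,\ldots,n_a+m-1$ to length $n_a+m$. Different sets $C$ give different partitions.

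\begin{lem}\label{lem:encode}
Let $\nu\supseteq\lambda$ be a partition with $|\nu/\lambda|=K$.
\begin{enumerate}
\item[(a)] Every column of level at most $M$ has height at most $m-3$ in $\nu/\lambda$.
\item[(b)] If $\kappa\preceq\tp(\nu/\lambda)$ and $R_m(\nu/\lambda)\ge t$, then $\nu=\nu^C$ for an exact cover $C$.
\end{enumerate}
Conversely, if $C$ is an exact cover, then $\tp(\nu^C/\lambda)=\kappa$ and $R_m(\nu^C/\lambda)=t$.
\end{lem}

\begin{proof}
We begin with the last assertion. For any $C$, the shape $\nu^C/\lambda$ has $|C|w$ columns of height $m$ and $\sum_{a\in C}g_{S_a}(i)$ columns of height $m-i$ for $2\le i\le m-1$. It contains $|C|(w-1)$ rectangles of size $m\times2$. For an exact cover these numbers are $qw$, $g_U(i)$, and $t$.

For (a), suppose that a column of level $n\le M$ has height at least $m-2$. For each $2\le i\le m-3$, the $d$ columns of level $n+i$ lie to its left and so have height at least $m-2-i$. Hence $K\ge d(m-3)(m-4)/2\ge dm^2/4$, contrary to \eqref{eq:K}.

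For (b), dominance implies that no column of $\nu/\lambda$ has height greater than $m$ and that at most $qw$ have height $m$. Suppose that the columns of height $m$ occupy $f$ levels. By (a), each of these levels has at most $w$ columns. An $m\times2$ rectangle consists of two adjacent columns of height $m$ with the same level, so
\[
q(w-1)\le R_m(\nu/\lambda)\le\min\{f(w-1),\ qw-f\}.
\]
Therefore $f=q$, and each of the $q$ levels has $w$ columns of height $m$. These levels must be the $n_a$ with $a$ in some set $C$ of size $q$. As $\nu$ is a partition, it follows that $\nu\supseteq\nu^C$.

Now let $k\in U$. By dominance and \eqref{eq:decode},
\begin{align*}
0\ge\varphi_{m-k}(\nu^C/\lambda)-\varphi_{m-k}(\kappa)
&=\sum_{i=2}^{k-1}(k-i)\Big(\sum_{a\in C}g_{S_a}(i)-g_U(i)\Big)\\
&=\sum_{a\in C}\chi_{S_a}(k)-1.
\end{align*}
So the $q$ sets $S_a$ with $a\in C$ are disjoint, and $C$ is an exact cover. Then $|\nu^C/\lambda|=K$, which forces $\nu=\nu^C$.
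\end{proof}

\section{Support Equality}\label{sec:equality}

We keep the notation of Section \ref{sec:encoding}. The last two parts of $\kappa$ are equal to $qw$, and we write $\kappa=(\gamma,qw,qw)$. The partition $\gamma$ has $m-2$ distinct parts, the smallest being
\begin{equation}\label{eq:gamma}
\gamma_{m-2}=qw+g_U(2)=t+4q+1.
\end{equation}
The goal of this section is the following theorem.

\begin{thm}\label{thm:equality}
Let
\[
A=\lambda*(\gamma,\,t,\,t+1,\,1^{2q-1})\qquad\text{and}\qquad B=\lambda*(\gamma,\,t+1,\,t,\,1^{2q-1}).
\]
Then $[B]\subseteq[A]$, and $[A]\setminus[B]=\{\nu^C: C\text{ is an exact cover}\}$.
\end{thm}

The proof compares $A$ and $B$ with the three products $P_i=s_\lambda h_\gamma s_{\tau^i}$, where
\[
\tau^0=(t+1,t+1,1^{2q-2}),\quad\tau^1=(t+1,t,1^{2q-1}),\quad\tau^2=(t+2,t,1^{2q-2}).
\]
Lemmas \ref{lem:difference} and \ref{lem:connect} make this comparison for the ribbons that remain when only the first row of $\lambda$ is kept. Lemma \ref{lem:glue} restores the other rows, and shows that a partition distinguishing $A$ from $B$ lies in $[P_0]$ but in neither $[P_1]$ nor $[P_2]$. Lemma \ref{lem:rigid} then shows that such a partition comes from an exact cover.

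Let $\Gamma=(\lambda_1,\gamma)$, which has $k=m-1$ parts, and let
\[
\alpha=(\Gamma,t,t+1,1^{2q-1}),\qquad\beta=(\Gamma,t+1,t,1^{2q-1}).
\]
The parts of $\Gamma$ strictly decrease, $\Gamma_k\ge t+5$, and $t\ge k+2$.

\begin{lem}\label{lem:difference}
We have $[r_\alpha-r_\beta]\subseteq[h_\Gamma s_{\tau^0}]$.
\end{lem}

\begin{proof}
For $x\ge0$, put $\Delta_x=r_{(x+t,t+1,1^{2q-1})}-r_{(x+t+1,t,1^{2q-1})}$. By \eqref{eq:rr},
\[
\Delta_x=h_{x+t}\,s_{(t+1,1^{2q-1})}-h_{x+t+1}\,s_{(t,1^{2q-1})}.
\]
Consider the partitions $\sigma=(\sigma_1,\sigma_2,1^{2q-2},\varepsilon)$ of $x+2t+2q$ with $\sigma_2\ge1$ and $\varepsilon\in\{0,1\}$. All of them have $\sigma_1\ge t+1$. By Pieri's rule, the first product is the sum of $s_\sigma$ over those with $\sigma_2\le t+1$, and the second is the sum over those with $\sigma_2\le t$. When $\sigma_2=t+1$, the shape $\sigma/\tau^0$ is a horizontal strip. Hence $0\le\Delta_x\le h_xs_{\tau^0}$.

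Repeated use of \eqref{eq:rr} gives
\[
r_\alpha-r_\beta=\sum_{j=0}^k(-1)^{k-j}\,r_{(\Gamma_1,\ldots,\Gamma_j)}\,\Delta_{\Gamma_{j+1}+\cdots+\Gamma_k},
\]
where $r_\varnothing=1$. It also gives $r_{(\Gamma_1,\ldots,\Gamma_j)}h_{\Gamma_{j+1}+\cdots+\Gamma_k}\le h_\Gamma$. So every summand is supported in $[h_\Gamma s_{\tau^0}]$.
\end{proof}

The next proof uses Ryser's interchanges for zero-one matrices \cite{Ryser}, phrased in terms of sets.

\begin{lem}\label{lem:connect}
We have $[h_\Gamma s_{\tau^0}]\subseteq[r_\alpha]$ and $[h_\Gamma s_{\tau^1}]\cup[h_\Gamma s_{\tau^2}]\subseteq[r_\beta]$.
\end{lem}

\begin{proof}
Let $(\tau,\delta)$ be one of $(\tau^0,\alpha)$, $(\tau^1,\beta)$, $(\tau^2,\beta)$, and let $\sigma\in[h_\Gamma s_\tau]$. The ribbon $\delta$ has $n=k+2q+1$ rows. It suffices to find sets $J_c\subseteq\{1,\ldots,n\}$, one for each column $c$ of $\sigma$, such that
\begin{enumerate}
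\item[(i)] $|J_c|=\sigma'_c$ for each $c$, and each $i$ lies in exactly $\delta_i$ of the sets;
\item[(ii)] each pair $\{i,i+1\}$ with $1\le i<n$ is contained in one of the sets.
\end{enumerate}
Indeed, given such sets, fill row $i$ of $\delta$ with the numbers $|J_c\cap\{1,\ldots,i\}|$ for those $c$ with $i\in J_c$, in weakly increasing order. Each set contributes $1,2,\ldots,\sigma'_c$ in successively lower rows, so the filling has content $\sigma$ and is Yamanouchi. By (ii), the smallest entry of row $i$ is less than the largest entry of row $i+1$, so the filling is semistandard.

By Pieri's rule there is a semistandard tableau of shape $\sigma/\tau$ and content $\Gamma$. Start with $J_c$ equal to the set of its entries in column $c$. Put $u=k+1$ and $v=k+2$, and add further elements as in the following table.
\[
\begin{array}{c|cccc}
\tau&c=1&2\le c\le t&c=t+1&c=t+2\\ \hline
\tau^0&v,\ldots,n&u,v&u,v&\text{none}\\
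\tau^1&u,v,\ldots,n&u,v&u&\text{none}\\
\tau^2&v,\ldots,n&u,v&u&u
\end{array}
\]
Now (i) holds, and $J_1$ and $J_2$ give (ii) for all $i\ge u$.

We treat the remaining pairs in the order $i=k,k-1,\ldots,1$. For the pair $\{i,i+1\}$ we use the set $J_c$ with $c=k+3-i\le t$, and we leave $J_1,\ldots,J_{c-1}$ unchanged. At the start of this step, each of $J_c,\ldots,J_t$ will still contain $u$ and $v$.

If $i\notin J_c$, we exchange the element $v$ of $J_c$ for an $i$ from another set. If $i+1\notin J_c$, which can happen only when $i<k$, we likewise exchange $u$ for $i+1$. To see that this is possible, let $l\le k$ be the element wanted and let $x\in\{u,v\}$ be the element offered. At most $t+1$ sets contain $x$, while the number containing $l$ is
\[
\Gamma_l\ge t+5+(k-l)\ge t+4+k-i>(t+1)+(c-1).
\]
So some $J_{c^*}$ with $c^*\ge c$ contains $l$ but not $x$, and necessarily $c^*>t$. Exchanging $l$ and $x$ between $J_c$ and $J_{c^*}$ preserves (i) and does not affect $J_{c+1},\ldots,J_t$. After the last step, (ii) holds.
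\end{proof}

\begin{lem}\label{lem:glue}
We have $[s_A-s_B]\subseteq[P_0]\subseteq[A]$ and $[P_1]\cup[P_2]\subseteq[B]$.
\end{lem}

\begin{proof}
Write $\bar\sigma=(\sigma_2,\sigma_3,\ldots)$ for any partition $\sigma$, and put $H=\lambda_1=\lambda_2+K$. On the span of the $s_\sigma$ with $|\sigma|=H+K$ and $\sigma_1\ge H$, define a linear map by
\[
\Phi(s_\sigma)=\sum_\rho\langle s_{\bar\lambda}s_{\bar\sigma},s_\rho\rangle\,s_{(\sigma_1,\rho)}.
\]
Every nonzero term has $\rho_1\le\lambda_2+K\le\sigma_1$, so $\Phi(s_\sigma)$ is Schur-positive. Consequently, if $g$ is Schur-positive and $[f]\subseteq[g]$, then $[\Phi(f)]\subseteq[\Phi(g)]$.

We claim that for $0\le x\le K$ and $f$ homogeneous of degree $K-x$,
\begin{equation}\label{eq:Phi}
\Phi(h_{H+x}f)=s_{(H+x,\bar\lambda)}\,f.
\end{equation}
Both sides are supported on partitions $\nu\supseteq(H+x,\bar\lambda)$ of size $|\lambda|+K$. For such a $\nu$ we have $\nu_2\le H$, so the first row of $\nu/(H+x,\bar\lambda)$ shares no column with the other rows. The coefficient of $s_\nu$ on the right is therefore
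\[
\langle h_{\nu_1-H-x}\,s_{\bar\nu/\bar\lambda},f\rangle=\sum_\mu\langle s_{\bar\lambda}s_\mu,s_{\bar\nu}\rangle\,\langle h_{\nu_1-H-x}\,s_\mu,f\rangle.
\]
Here $\mu_1\le K\le H$, so the last factor equals $\langle s_{(\nu_1,\mu)/(H+x)},f\rangle=\langle s_{(\nu_1,\mu)},h_{H+x}f\rangle$. This proves \eqref{eq:Phi}.

By \eqref{eq:rr}, \eqref{eq:sr}, \eqref{eq:Phi}, and induction on the number of parts of $\delta$, we obtain
\[
\Phi(r_{(H+x,\delta)})=s_{(H+x,\bar\lambda)*\delta}
\]
for every composition $\delta$ of $K-x$. The tails of $A$ and $B$ have $|\gamma|+2t+2q=K$ boxes. Thus $\Phi(r_\alpha)=s_A$, $\Phi(r_\beta)=s_B$, and $\Phi(h_\Gamma s_{\tau^i})=P_i$. Now apply $\Phi$ to Lemmas \ref{lem:difference} and \ref{lem:connect}.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{lem:rigid}
If $\nu\in[P_0]$ and $\nu\notin[P_1]\cup[P_2]$, then $\nu=\nu^C$ for an exact cover $C$.
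\end{lem}

\begin{proof}
Choose $\xi\in[s_\lambda h_\gamma]$ such that $\tau^0\in[E]$, where $E=\nu/\xi$. By hypothesis, $\tau^1,\tau^2\notin[E]$.

The shape $E$ has at least $\ell(\tau^0)=2q$ nonempty rows. If it had more, then Lemma \ref{lem:box}(b) would give $\tau^1\in[E]$. So it has exactly $2q$. By Lemma \ref{lem:trim}, $(t,t)\in[E^-]$ and $(t+1,t-1)\notin[E^-]$. The first fact shows that the columns of $E^-$ have height at most two. The second, with Lemma \ref{lem:box}(a), shows that at most $t$ are nonempty. Hence $E^-$ consists of $t$ columns of height two. It follows that $R_2(E)=t$, that $R_3(E)=0$, and that $E$ has at most $t+2q$ nonempty columns.

Call a column \emph{marked} if it is the left column of a $2\times2$ square in $E$. There are exactly $t$ marked columns. Since $R_3(E)=0$, the top-left box of such a square is the top box of $E$ in its column. Let $y_c$ be the height of column $c$ in $\xi/\lambda$. By \eqref{eq:GR},
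\begin{equation}\label{eq:budget}
\varphi_j(\xi/\lambda)\le\varphi_j(\gamma)\qquad\text{for all }j\ge0.
\end{equation}
In particular, $y_c\le m-2$ for every $c$.

\medskip
\noindent\emph{Claim}: Every marked column $c$ has $y_c=m-2$.

\begin{proof}[Proof of Claim]
Suppose that some square has top-left box $(i,c_0)$ with $y_{c_0}<m-2$. Let $z=(i,c)$ be the leftmost box of $E$ in row $i$. Then $z$ is also the top-left box of a square, it has no box of $E$ above it or to its left, and $y_c\le y_{c_0}<m-2$. We will add $z$ to $\xi$ and remove another box.

Let $j$ be the largest number in $\{0,\ldots,y_c\}$ for which \eqref{eq:budget} is an equality; it is one for $j=0$. By \eqref{eq:gamma}, the number of columns of height greater than $j$ in $\xi/\lambda$ is
\[
\varphi_j(\xi/\lambda)-\varphi_{j+1}(\xi/\lambda)\ge\varphi_j(\gamma)-\varphi_{j+1}(\gamma)=\gamma_{j+1}>t+2q.
\]
So one of these columns contains no box of $E$. Let $c^*$ be the rightmost such column, and let $z^*$ be its lowest box in $\xi$.

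The box $z^*$ is a corner of $\xi$. Otherwise $\xi'_{c^*+1}=\xi'_{c^*}=\nu'_{c^*}$, and then column $c^*+1$ would also have height greater than $j$ and contain no box of $E$. Moreover, $z^*$ is not directly above $z$, since $c^*\ne c$. Nor is it directly to the left of $z$, since then $(i+1,c^*)$ would lie in $E$. Therefore adding $z$ to $\xi$ and removing $z^*$ gives a partition $\tilde\xi$ with $\lambda\subseteq\tilde\xi\subseteq\nu$.

This move increases $\varphi_l(\xi/\lambda)$ only when $y_{c^*}\le l\le y_c$, and then by one. For these $l$ we have $j<l\le y_c$, so \eqref{eq:budget} was strict. By \eqref{eq:GR}, $\tilde\xi\in[s_\lambda h_\gamma]$.

Consider $\tilde E=\nu/\tilde\xi$. Removing $z$ from $E$ destroys exactly one $2\times2$ square and empties no row. The new box $z^*$ is alone in its column and so lies in no square. Thus $R_2(\tilde E)=t-1$ and $R_3(\tilde E)=0$, and $\tilde E$ has $2q$ or $2q+1$ nonempty rows. Since $|\tilde E|=2t+2q$, we get $\tp(\tilde E^-)=(t+1,t-1)$ in the first case and $\tp(\tilde E^-)=(t,t-1)$ in the second. By Proposition \ref{prop:McN}(a) and Lemma \ref{lem:trim}, $[\tilde E]$ contains $\tau^2$ or $\tau^1$. So $\nu\in[P_1]\cup[P_2]$, a contradiction.
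\end{proof}

By the claim, the square belonging to a marked column of level $n$ lies in rows $n+m-1$ and $n+m$. The marked columns therefore occupy at most $2q$ levels, and by Lemma \ref{lem:encode}(a) these levels exceed $M$. Let $C$ be the set of $a$ such that level $n_a$ has a marked column. If $|C|<q$, then
\[
t\le(q-1)w+2qd=qw-qd<t.
\]
So $|C|\ge q$. The pairs of rows $\{n_a+m-1,n_a+m\}$ are disjoint and not adjacent to one another. Hence $|C|=q$, and the pairs with $a\in C$ account for all nonempty rows of $E$.

Each column of $E^-$ has height two and so fills one of these pairs. Thus $E$ is a union of $2\times w_a$ rectangles, one for each $a\in C$, with $\sum_{a\in C}(w_a-1)=t$. Every column of the rectangle for $a$ has length $n_a+m-2$ in $\xi$, so its level is at least $n_a$. The leftmost of these columns is marked, so its level is exactly $n_a$, and therefore all of them have level $n_a$. This gives $w_a\le w$, and the value of the sum forces $w_a=w$.

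We conclude that $\nu/\lambda$ is obtained from $\xi/\lambda$ by extending the $qw$ columns of levels $n_a$, for $a\in C$, from height $m-2$ to height $m$. Hence $R_m(\nu/\lambda)\ge t$ and
\[
\tp(\nu/\lambda)=(\tp(\xi/\lambda),qw,qw)\succeq(\gamma,qw,qw)=\kappa.
\]
Lemma \ref{lem:encode}(b) now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
A partition lying in exactly one of $[A]$ and $[B]$ lies in $[s_A-s_B]$. By Lemma \ref{lem:glue}, it then lies in $[P_0]$ and in $[A]$. This proves that $[B]\subseteq[A]$. The same lemma shows that such a partition is not in $[P_1]\cup[P_2]$, so by Lemma \ref{lem:rigid} it is $\nu^C$ for an exact cover $C$.

Conversely, let $C$ be an exact cover. Form $\xi$ from $\nu^C$ by removing the two lowest boxes from every column of level $n_a$, for each $a\in C$. Then $\xi$ is a partition and $\tp(\xi/\lambda)=\gamma$, so $\xi\in[s_\lambda h_\gamma]$. The shape $E=\nu^C/\xi$ has $2q$ nonempty rows and $\tp(E^-)=(t,t)$, so $\tau^0\in[E]$ by Lemma \ref{lem:trim}. Hence $\nu^C\in[P_0]\subseteq[A]$.

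To exclude $\nu^C$ from $[B]$, we bound a single part of a partition, as in the necessary condition of \cite{GHS}. By \eqref{eq:rr} and \eqref{eq:sr},
\[
s_B\le s_\lambda\,h_\gamma\,h_{t+1}\,s_{(t,1^{2q-1})}.
\]
If $\nu^C\in[B]$, then $[\nu^C/\lambda]$ contains a partition $\sigma$ obtained from $(t,1^{2q-1})$ by adding $m-1$ horizontal strips. Such a $\sigma$ has $\sigma_m\le t$ and $\sigma_{m+1}\le1$, so $R_m(\sigma)\le t-1$. Since $R_m(\nu^C/\lambda)=t$, this contradicts Proposition \ref{prop:McN}(b).
\end{proof}

\begin{cor}\label{cor:equality}
Let skew shapes be given as lists of boxes.
\begin{enumerate}
\item[(a)] Deciding whether $[A]=[B]$ is $\coNP$-complete. This remains true when $A$ is a Young diagram with a tail and $B$ is obtained by exchanging two adjacent rows of the tail whose lengths differ by one.
\item[(b)] Computing the number of partitions in $[A]$ is $\sP$-complete under Turing reductions, even for connected $A$.
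\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:inP}, membership of a given partition in $[A]$ or $[B]$ can be tested in polynomial time. So the first problem is in $\coNP$ and the second is in $\sP$. The shapes of Theorem \ref{thm:equality} can be built in polynomial time. They have equal supports if and only if there is no exact cover, and $|[A]|-|[B]|$ is the number of exact covers.
\end{proof}

\begin{remark}
Equality of the functions themselves is easier to test. By the Jacobi--Trudi identity, $s_A-s_B$ is a difference of two determinants in the algebraically independent variables $h_1,h_2,\ldots$. Substituting random integers decides whether $s_A=s_B$ in randomized polynomial time.
\end{remark}

\section{Schur-Positivity}\label{sec:positivity}

We now apply the encoding to products of two Schur functions. With the notation of Section \ref{sec:encoding}, put
\[
\theta=\lambda-(1^M)\qquad\text{and}\qquad\eta=(L^{m-1},\,t,\,1^L),
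\]
where exponents denote repeated parts. Since $|\eta|=K+M$, the products $s_\theta s_\eta$ and $s_\lambda s_\kappa$ have the same degree.

\begin{thm}\label{thm:positivity}
For a partition $\nu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\nu=\nu^C$ for an exact cover $C$.
\item[(b)] $\nu$ lies in $[s_\lambda s_\kappa]$ but not in $[s_\theta s_\eta]$.
\item[(c)] The coefficient of $s_\nu$ in $s_\theta s_\eta-s_\lambda s_\kappa$ is negative.
\end{enumerate}
\end{thm}

The idea is that $\nu/\theta$ has so many isolated boxes that only one rectangle count can keep $\eta$ out of its support. When this count is small enough, the isolated boxes give $\eta$ a very large multiplicity.

\begin{proof}
Each of the three conditions implies that $\nu\in[s_\lambda s_\kappa]$. For (a), this follows from Lemma \ref{lem:encode} and Proposition \ref{prop:McN}(a). So we may assume that $\nu\in[s_\lambda s_\kappa]$. Then $\kappa\preceq\tp(\nu/\lambda)$, and all columns of $\nu/\lambda$ have height at most $m$.

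The shape $\lambda/\theta$ consists of $M$ boxes in distinct rows and distinct columns, and these columns have levels $1,\ldots,M$. By Lemma \ref{lem:encode}(a), they have height at most $m-2$ in $\nu/\theta$. Hence all columns of $\nu/\theta$ have height at most $m$, and
\[
R_m(\nu/\theta)=R_m(\nu/\lambda).
\]
If (a) holds, this number is $t$, whereas $R_m(\eta)=t-1$. Proposition \ref{prop:McN}(b) then gives $\eta\notin[\nu/\theta]$, which proves (b). It is immediate that (b) implies (c).

Suppose that (a) fails. By Lemma \ref{lem:encode}(b), $R_m(\nu/\theta)\le t-1$. Let $F$ be the union of those connected components of $\nu/\theta$ that meet $\nu/\lambda$. No two boxes of $\lambda/\theta$ are adjacent, and each box of $\nu/\lambda$ is adjacent to at most two boxes of $\lambda$. So $|F|\le3K$, and all other components are single boxes. Thus $s_{\nu/\theta}=s_F\,h_1^{|\eta|-|F|}$.

Let $F$ have $n$ nonempty rows, and put $\sigma=(1^n)+\tp(F^-)$. By Lemma \ref{lem:trim}, $\sigma\in[F]$. The shape $F^-$ has no column of height greater than $m$ and at most $t-1$ columns of height $m$. Therefore $\sigma_m\le t$ and $\sigma_{m+1}\le1$. As $|\sigma|\le3K$, we get
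\[
\sigma\subseteq\eta^0:=((3K)^{m-1},\,t,\,1^{3K})\subseteq\eta.
\]
By Pieri's rule, $\langle s_{\nu/\theta},s_\eta\rangle$ is at least the number of standard tableaux of shape $\eta/\sigma$, and so at least the number of shape $\eta/\eta^0$. The latter shape has two components, an $(m-1)\times mK$ rectangle and a column of $mK$ boxes. Hence
\[
\langle s_\theta s_\eta,s_\nu\rangle\ge\binom{2mK}{mK}\ge2^{mK}\ge m^K.
\]
On the other hand, $\langle s_\lambda s_\kappa,s_\nu\rangle\le m^K$, because it counts certain fillings of $K$ boxes with entries at most $m$. So (c) fails.
\end{proof}

\begin{cor}\label{cor:positivity}
Let $f$ and $g$ each be a product of two Schur functions, with the partitions given in unary. Deciding whether $[g]\subseteq[f]$ is $\coNP$-complete, and deciding whether $f-g$ is Schur-positive is $\coNP$-hard. The same is true when $f$ and $g$ are the Schur functions of connected skew shapes.
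\end{cor}

\begin{proof}
A product of two Schur functions is the Schur function of a disconnected skew shape, so containment is in $\coNP$ by Theorem \ref{thm:inP}. Take $f=s_\theta s_\eta$ and $g=s_\lambda s_\kappa$. By Theorem \ref{thm:positivity}, each of the two properties holds if and only if there is no exact cover.

To pass to connected shapes, let $\mu$ and $\rho$ be partitions and let $n\ge\ell(\mu)+\ell(\rho)$. Let $D(\mu,\rho)$ be the skew shape whose $i$th row, for $1\le i\le n$, occupies columns $\rho_1-\rho_{n+1-i}+1$ through $\rho_1+\mu_i+1$. It is connected because column $\rho_1+1$ meets every row. Write $V_\mu$ for the irreducible representation of $GL_n(\mathbb C)$ of highest weight $\mu$. The outer and inner partitions of $D(\mu,\rho)$ index $V_\mu\otimes\det^{\rho_1+1}$ and $V_\rho^*\otimes\det^{\rho_1}$. The Schur coefficients of this shape are thus the multiplicities in $V_\mu\otimes V_\rho\otimes\det$; that is,
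\[
s_{D(\mu,\rho)}=\sum_\nu\langle s_\mu s_\rho,s_\nu\rangle\,s_{\nu+(1^n)}.
\]
Now use $D(\theta,\eta)$ and $D(\lambda,\kappa)$, both with $n=\ell(\lambda)+\ell(\eta)$.
\end{proof}

\begin{remark}
In terms of representations, it is $\coNP$-hard to decide whether one tensor product of two irreducible representations of $GL_n(\mathbb C)$ embeds in another, when $n$ is part of the input.
\end{remark}

\section{Concluding Remarks and Future Work}

Unless $\NP=\coNP$, every sufficient condition for support equality or for Schur-positivity that can be verified in polynomial time must miss infinitely many cases. Complete classifications should therefore be sought within restricted families. Our reduction depends on the large Young diagram $\lambda$, so it says nothing about pairs of ribbons, or about the conjecture on ribbons in \cite{GHS}. It is natural to ask how thick a shape must be for hardness to appear.

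\begin{problem}
Fix $k\ge3$. Can support equality be decided in polynomial time for skew shapes that contain no $k\times k$ square?
\end{problem}

For Schur-positivity we have proved only a lower bound. Checking that a given coefficient of $s_A-s_B$ is negative means comparing two Littlewood-Richardson coefficients, and Theorem \ref{thm:inP} does not do this.

\begin{problem}
Is deciding Schur-positivity of $s_A-s_B$ in $\coNP$, or is it $\sP$-hard under Turing reductions?
\end{problem}

Finally, in Theorem \ref{thm:equality} the supports differ by just one partition for each exact cover. The reduction thus leaves room for approximation.

\begin{problem}
Can the number of partitions in $[A]$ be approximated within a constant factor in randomized polynomial time?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Azenhas} O. Azenhas, \emph{The admissible interval for the invariant factors of a product of matrices}, Linear Multilinear Algebra \textbf{46} (1999).

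\bibitem{AM} O. Azenhas and R. Mamede, \emph{A classification of monotone ribbons with full Schur support with application to the classification of full equivalence classes}, arXiv:1812.04705.

\bibitem{BTvW} L. J. Billera, H. Thomas, and S. van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. \textbf{204} (2006).

\bibitem{DM} J. A. De Loera and T. B. McAllister, \emph{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment. Math. \textbf{15} (2006).

\bibitem{FFLP} S. Fomin, W. Fulton, C.-K. Li, and Y.-T. Poon, \emph{Eigenvalues, singular values, and Littlewood-Richardson coefficients}, Amer. J. Math. \textbf{127} (2005).

\bibitem{GHS} M. Gaetz, W. Hardt, and S. Sridhar, \emph{Support equalities among ribbon Schur functions}, Electron. J. Combin. \textbf{26} (2019), P3.52; arXiv:1709.03011.

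\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, W. H. Freeman, 1979.

\bibitem{IMW} C. Ikenmeyer, K. D. Mulmuley, and M. Walter, \emph{On vanishing of Kronecker coefficients}, Comput. Complexity \textbf{26} (2017).

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{LPP} T. Lam, A. Postnikov, and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007).

\bibitem{McNamara} P. R. W. McNamara, \emph{Necessary conditions for Schur-positivity}, J. Algebraic Combin. \textbf{28} (2008); arXiv:0706.1800.

\bibitem{McvW09} P. R. W. McNamara and S. van Willigenburg, \emph{Towards a combinatorial classification of skew Schur functions}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem{McvW12} P. R. W. McNamara and S. van Willigenburg, \emph{Maximal supports and Schur-positivity among connected skew shapes}, European J. Combin. \textbf{33} (2012).

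\bibitem{MNS} K. D. Mulmuley, H. Narayanan, and M. Sohoni, \emph{Geometric complexity theory III: On deciding nonvanishing of a Littlewood-Richardson coefficient}, J. Algebraic Combin. \textbf{36} (2012).

\bibitem{Narayanan} H. Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood-Richardson coefficients}, J. Algebraic Combin. \textbf{24} (2006).

\bibitem{Okounkov} A. Okounkov, \emph{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. \textbf{127} (1997).

\bibitem{RSvW} V. Reiner, K. M. Shaw, and S. van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007).

\bibitem{Ryser} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957).

\bibitem{Speyer} D. E Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

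\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{Valiant} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979).

\end{thebibliography}

\end{document}
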